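\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bW}{\overline{W}}

\begin{document}

\title{Exact small-noise rates for the nonlinear filter of a degenerate diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how accurately the current state of a multidimensional diffusion can be recovered from a non-injective sensor observed in white noise of intensity $\eps\to0$. No ellipticity is assumed. We compute the exponent of the filtering error from the coefficients, by a rule that combines relative degrees with iterated quadratic variations. The upper bound holds under an observability condition and the matching lower bound under a closure condition. Both conditions hold for almost every system of order $r$, and the error is then of exact order $\eps^{(2r)^{-(\kappa+1)}}$. The integer $\kappa$ depends on the numbers of sensors and of driving Brownian motions, but not on the dimension of the state. We also show that a planar target with white-noise acceleration can be located from bearings alone by a fixed observer, with optimal error $\eps^{3/16}$.
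\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
We consider the continuous-time filtering model
\begin{equation}\label{eq:model}
\dd X_t=b(X_t)\,\dd t+\sigma(X_t)\,\dd W_t,\qquad
\dd Y_t=h(X_t)\,\dd t+\eps\,\dd B_t,\qquad Y_0=0 .
\end{equation}
The signal $X$ takes values in $\R^d$, and $W$ and $B$ are independent Brownian motions in $\R^m$ and $\R^q$. The coefficients are known and the horizon $T>0$ is fixed. The nonlinear filter is the conditional law of $X_T$ given $(Y_t)_{t\le T}$. Our goal is to find the order of its error as $\eps\to0$.

When $h$ is an embedding, one averages the data over a window of length $\eps$ and inverts $h$. This gives an error of order $\eps^{1/2}$. In most applications, however, there are fewer sensors than coordinates and the noise enters only some of the equations, so that $q<d$ and $m<d$. The hidden coordinates must then be inferred from the fluctuations of $h(X)$. They can be seen in its time derivatives, in its quadratic variation, in the derivatives and the quadratic variation of that quadratic variation, and so on. Each of these operations costs accuracy. We determine which of these costs are unavoidable.

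\subsection{Motivation and related work}
Kwakernaak and Sivan \cite{KS} characterized the linear Gaussian models whose stationary error vanishes with $\eps$. Zeitouni and Dembo \cite{ZD} treated a class of models with nonlinear drift and linear observations. Van Handel \cite{vH} gave a general characterization of this maximal accuracy property, and made it explicit for finite-state and linear signals. He also pointed out how little is known for nonlinear diffusions. His criterion does not give a rate.

Rates are well understood for injective sensors \cite{KBS,P86,P91}. For non-injective sensors, the known results concern particular structures. Fleming and Pardoux \cite{FP} use a quadratic variation to select the branch of a piecewise monotone sensor in dimension one. The two works closest to ours are the following.
\begin{itemize}
\item Picard \cite{P93} estimates $h(X)$ jointly with its quadratic variation. Under a detectability assumption, he applies this to non-injective sensors and finds two time scales.
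\item Milheiro de Oliveira and Picard \cite{MP} treat a two-dimensional signal with one noisy component, observed through a function of the other component.
\end{itemize}
Each of them uses one of the above operations once. To our knowledge, no published result gives the order of the error for degenerate signals of arbitrary dimension with a non-injective sensor. Recent work addresses other questions, such as particle methods for low observation noise \cite{ZBCJK} or expansions for small \emph{signal} noise \cite{Ku}.

The proofs borrow several ideas.
\begin{itemize}
\item Preaveraging is due to Jacod, Li, Mykland, Podolskij and Vetter \cite{JLMPV}. Combining windows of different lengths to remove a noise bias goes back to \cite{ZMA}. Maillet and Szymanski \cite{MS} combine preaveraging with Richardson weights to estimate the invariant density of a noisy diffusion. We use that combination to cancel a different bias. Volatility of volatility is estimated from noisy prices in \cite{LLZ}.
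\item Inverse systems \cite{Hi} and the observability rank condition \cite{HK} come from deterministic control theory.
\item One non-degeneracy step follows the argument used by Bismut \cite{Bi} for the Malliavin matrix.
\item Our notion of genericity is that of Sauer, Yorke and Casdagli \cite{SYC}.
\end{itemize}

\subsection{Contributions}
\begin{itemize}
\item \textbf{A rule for the exponent.} We attach to \eqref{eq:model} a family of functions, each with a \emph{speed}. Suppose that $m$ of them detect all $m$ directions of the noise, and that the slowest has speed $\theta$. Under an observability condition, the filtering error is at most of order $\eps^{\theta/2}$. Under a closure condition, no estimator does better (Theorem~\ref{th:state}). We also obtain the exact order of the mean square error of the individual functions (Theorem~\ref{th:coord}).

\item \textbf{The rate for almost every model.} Consider an equation of order $r$ in $\R^n$, driven by $m\le n$ Brownian motions and observed through $q$ position sensors. The case $r=1$ is the general model \eqref{eq:model}, and $r=2$ is Langevin dynamics. For almost every such model, the error has exact order $\eps^{(2r)^{-(\kappa+1)}}$, with $\kappa=\kappa(m,q)$ explicit (Corollary~\ref{cor:generic}).

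\item \textbf{The dimension of the state is irrelevant.} The $d-m$ directions that carry no noise of their own cost nothing in the exponent, however many derivatives are needed to observe them. A generic diffusion driven by one Brownian motion and observed through one sensor is filtered with error $\eps^{1/2}$ in every dimension.

\item \textbf{Ranging from bearings.} A fixed observer cannot determine the range of a target in uniform motion from its bearings \cite{NA}. If the target has a white-noise acceleration of known intensity, we show that it can, with optimal error $\eps^{3/16}$ (Corollary~\ref{cor:bearing}).
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec:frame} defines the accuracy of the filter and the objects from which the exponent is computed. Section~\ref{sec:est} constructs the estimators. Section~\ref{sec:rates} states the lower bound and the exact rates. Section~\ref{sec:rem} discusses their scope. The proofs are in the appendices.

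\section{Probabilistic framework}\label{sec:frame}

\subsection{Notation}
We write $\bW=(W,B)$, and $(\F_t)$ for the usual augmentation of the filtration of $(X_0,\bW)$. The open ball of centre $x$ and radius $\rho$ is $\BB(x,\rho)$. The algebra of smooth functions which grow at most polynomially, together with all their derivatives, is $\mathcal P$. We set
\[
Lf=b\cdot\nabla f+\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2f),\qquad
\Gamma(f,g)=\langle\sigma^\top\nabla f,\sigma^\top\nabla g\rangle ,
\]
and call $\sigma^\top\nabla f\in\R^m$ the \emph{noise vector} of $f$.

For random variables, $V=O(\eta)$ means that $\|V\|_{L^p}\le C_p\eta$ for every $p<\infty$. The constant $C_p$ depends neither on $\eps$, taken small enough, nor on time indices in $[0,T]$.

\subsection{The model and the accuracy of the filter}

\begin{assumption}\label{ass}
The functions $b$ and $\sigma$ are smooth, with bounded derivatives of every positive order. The components of $h$ belong to $\mathcal P$. The variable $X_0$ is independent of $\bW$ and has moments of all orders.
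\end{assumption}

This assumption is in force throughout. It implies that $\mathcal P$ is stable under $L$ and $\Gamma$, and that $f(X_t)=O(1)$ for $f\in\mathcal P$.

An \emph{estimator} is a measurable function of $(Y_t)_{t\le T}$ and of an independent random seed. We denote by $X'$ a draw from the filter. Thus, given $Y$, the variables $X'$ and $X_T$ are independent and have the same law.

\begin{definition}
Let $U\subset\R^d$ be a Borel set. The filter is \emph{consistent on $U$} if $|X'-X_T|\1_U(X_T)\to0$ in probability. A continuous map $\varphi$ on $\R^d$ is \emph{filtered with exact order $\eps^\gamma$ on $U$} if
\begin{gather}
\lim_{C\to\infty}\limsup_{\eps\to0}\ \PP\big(X_T\in U,\ |\varphi(X')-\varphi(X_T)|>C\eps^\gamma\big)=0,\label{eq:up}\\
\lim_{c\to0}\limsup_{\eps\to0}\ \sup_{\widehat\varphi}\PP\big(X_T\in U,\ |\widehat\varphi-\varphi(X_T)|\le c\,\eps^\gamma\big)=0,\label{eq:low}
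\end{gather}
where the supremum runs over all estimators. When $\varphi(x)=x$, we speak of the \emph{state}.
\end{definition}

\subsection{Chains and frames}
A function $f\in\mathcal P$ has \emph{order} $r\ge1$ if $\sigma^\top\nabla L^jf\equiv0$ for $0\le j\le r-2$. The process $f(X_t)$ then has $r-1$ time derivatives, namely $L^jf(X_t)$ for $1\le j<r$. The order need not be maximal. In particular, every function has order $1$.

\begin{definition}
A \emph{chain} is a triple $(f,r,w)$, where $f$ has order $r$ and $0<w\le1$. Its \emph{top} is $f^\sharp=L^{r-1}f$, its \emph{speed} is $\theta=w/r$, and its \emph{coordinates} are $f,Lf,\dots,L^{r-1}f$. We denote by $\mathcal C$ the smallest family of chains with the following two properties.
\begin{enumerate}
\item It contains $(h_i,r,1)$ for every $i\le q$ and every order $r$ of $h_i$.
\item If it contains chains with tops $f^\sharp,g^\sharp$ and speeds $\theta,\theta'$, then it contains
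\[
\Big(\Gamma(f^\sharp,g^\sharp),\ r,\ \tfrac12\min(\theta,\theta')\Big)
\]
for every order $r$ of $\Gamma(f^\sharp,g^\sharp)$.
\end{enumerate}
\end{definition}

The family $\mathcal C$ is countable. We shall see that a chain in $\mathcal C$ behaves as a sensor $f$ with noise level $\eps^w$, whose top can be followed on the time scale $\eps^\theta$.

\begin{definition}
A \emph{frame at $x$} is a list $(f_i,r_i,w_i)_{i\le m}$ of chains in $\mathcal C$, with speeds $\theta_1\ge\dots\ge\theta_m$, whose tops $z_i=f_i^\sharp$ have linearly independent noise vectors at $x$.
\end{definition}

Given a frame, the $m\times m$ matrix $A=(Dz)\sigma$ is invertible near $x$. There we set
\[
G=AA^\top=\big(\Gamma(z_a,z_b)\big)_{a,b},\qquad S=\sigma A^{-1},\qquad
\widetilde b=b-S\,Lz,\qquad \widetilde L=L-\sum_{a}(Lz_a)S_a ,
\]
where the columns $S_a$ of $S$ act on functions as vector fields. As long as $X$ stays near $x$, it solves the \emph{inverse system}
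\begin{equation}\label{eq:inverse}
\dd X_t=\widetilde b(X_t)\,\dd t+S(X_t)\,\dd Z_t,\qquad Z_t=z(X_t).
\end{equation}

\begin{definition}
Let $\mathcal A$ be the smallest algebra of functions near $x$ that contains the constants, the $h_i$ and the $G_{ab}$, and is stable under $S_1,\dots,S_m$ and $\widetilde L$. The frame is \emph{observable at $x$} if the gradients $\nabla f(x)$, $f\in\mathcal A$, span $\R^d$.
\end{definition}

\begin{definition}
Given a frame at $x$, say that a function has \emph{weight at least $w$} in either of the following cases:
\begin{itemize}
\item it is a coordinate $L^jf_i$ of the frame and $(r_i-j)\theta_i\ge w$;
\item it has an order $r$ such that $r\theta_m\ge w$.
\end{itemize}
The frame is \emph{closed at $x$} if, near $x$, each $h_i$ is a smooth function of finitely many functions of weight at least $1$, and each $G_{ab}$ is a smooth function of finitely many functions of weight at least $\frac12\min(\theta_a,\theta_b)$.
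\end{definition}

Closedness says that the sensors and the matrix $G$ carry no fast information that the frame has missed. It is a finite condition, and it is void for those $G_{ab}$ with $\frac12\min(\theta_a,\theta_b)\le\theta_m$.

For example, let $\dd\xi=v\,\dd t$, $\dd v=(2+\sin y)\,\dd W^1$, $\dd y=\dd W^2$ and $h=\xi$. The chains $(\xi,2,1)$ and $((2+\sin y)^2,1,\frac14)$ have speeds $\frac12$ and $\frac14$. They form a closed frame wherever $\cos y\ne0$.

The next lemma gives convenient sufficient conditions for observability and consistency.

\begin{lemma}\label{lem:crit}
\emph{(i)} If the gradients at $x$ of the coordinates of the chains in $\mathcal C$ span $\R^d$, then every frame at $x$ is observable.

\emph{(ii)} If for all $x\in U$ and $y\in\R^d\setminus\{x\}$ one of these coordinates takes different values at $x$ and $y$, then the filter is consistent on $U$.
\end{lemma}

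\section{Estimation of the state}\label{sec:est}

\subsection{Preaveraging and extrapolation}\label{sec:pre}
We need a notion of noisy observation that is preserved when one passes to a quadratic variation.

\begin{definition}
A \emph{record of $f\in\mathcal P$ at level $\eta=\eta(\eps)$} is a continuous process $R$, adapted to the filtration of $Y$, of the form
\[
R_t=\int_0^tf(X_s)\,\dd s+\int_0^t\nu_s\cdot\dd\bW_s+\int_0^t\alpha_s\,\dd s+\beta_t ,
\]
where $\nu,\alpha,\beta$ are progressively measurable, $\nu=O(\eta)$, $\alpha=O(\eta)$ and $\beta=O(\eta^2)$.
\end{definition}

The $i$-th component of $Y$ is a record of $h_i$ at level $\eps$. For a record $R$, a window length $\delta$, a kernel $\psi\in C_c^\infty((0,1))$ extended by zero, and $t\ge\delta$, define the preaveraged derivatives
\[
P^j_t[R,\psi]=\delta^{-j}\int\psi^{(j)}\Big(\frac{t-s}\delta\Big)\,\dd R_s .
\]
The integral is defined by integration by parts.

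Suppose that $R$ and $R'$ are records of functions $f$ and $g$ of orders $r$ and $r'$. Up to a fluctuation, the product $\delta^{-1}P^r_t[R,\psi]P^{r'}_t[R',\psi]$ is a multiple of $\Gamma(f^\sharp,g^\sharp)(X_t)$ plus three bias terms. These come from the errors of the two records and from their correlation with the signal. They are unknown and can be as large as the main term, but they scale differently when the kernel is dilated.

Fix $\phi\in C_c^\infty((0,1))$ with $\int\phi^2=1$, and set $\phi_a(v)=\phi(av)$. Let $c_1,\dots,c_{r+r'+1}$ solve the Vandermonde system
\begin{equation}\label{eq:rich}
\sum_{a=1}^{r+r'+1}c_a\,a^{l-1}=\1_{\{l=0\}},\qquad 0\le l\le r+r'.
\end{equation}
We define the extrapolated process
\begin{equation}\label{eq:new}
R''_t=\int_\delta^{t\vee\delta}\delta^{-1}\sum_ac_a\,P^r_u[R,\phi_a]\,P^{r'}_u[R',\phi_a]\,\dd u .
\end{equation}

\begin{proposition}\label{prop:record}
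Let $\delta\le1$. If the levels of $R$ and $R'$ are at most $\delta^r$ and $\delta^{r'}$, then $R''$ is a record of $\Gamma(f^\sharp,g^\sharp)$ at level $\sqrt\delta$. Consequently, for every $(f,r,w)\in\mathcal C$, the function $f$ has a record at level $\eps^w$.
\end{proposition}

\begin{proposition}\label{prop:point}
Let $(f,r,w)\in\mathcal C$ have speed $\theta$, and let $0\le j<r$. There is an estimator $\widehat\varphi$ such that $\widehat\varphi-L^jf(X_T)=O(\eps^{(r-j-1/2)\theta})$.
\end{proposition}

\subsection{Construction of the estimator}\label{sec:constr}
Proposition~\ref{prop:point} gives a poor rate when many operations are needed to separate the points of $\R^d$. We therefore use records only to follow the noise, and recover the remaining directions from the inverse system.

Fix a frame that is observable at $x_*$, and write $\theta=\theta_m$. Choose a ball $\BB$ centred at $x_*$ such that the frame is defined and observable on a neighbourhood of its closure. Let $\BB'$ be the concentric ball of half the radius. We modify $\widetilde b$, $S$ and $g=(h,G)$ outside $\overline\BB$ so that they are smooth and compactly supported.

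The estimator depends on two parameters, $t_0\in(0,T)$ and $\rho>0$. Set
\[
N=\lfloor(T-t_0)\eps^{-\theta}\rfloor,\qquad\delta=(T-t_0)/N,\qquad t_i=t_0+i\delta ,
\]
so that $\eps^\theta\le\delta\le2\eps^\theta$ for small $\eps$. Let $R^a$ be the record of $f_a$, and let $R^g$ be the vector of the records of the $h_i$ and the $G_{ab}$. The levels of the latter are at most $\sqrt\delta$. With a kernel $\psi$ of integral one, estimate $Z_{t_i}$ by
\[
\widehat Z_i=\big(\delta^{-1}P^{r_a-1}_{t_i}[R^a,\psi]\big)_{a\le m},\qquad1\le i\le N.
\]

For $y\in\R^d$, define a delayed Euler scheme by $x_0^y=x_1^y=y$ and
\begin{equation}\label{eq:euler}
x^y_{i+1}=x_i^y+\widetilde b(x^y_{i-1})\,\delta+S(x^y_{i-1})\,(\widehat Z_{i+1}-\widehat Z_i),\qquad1\le i<N.
\end{equation}
The delay matters. Without it, the error in $\widehat Z_i$ would be correlated with the coefficient that multiplies it, which would create a spurious drift of order one.

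Finally, introduce the contrast
\[
\widehat D(y)=\delta\sum_{k=1}^N\Big|\,\delta\sum_{i=0}^{k-1}g(x_i^y)-\big(R^g_{t_k}-R^g_{t_0}\big)\Big| .
\]
Let $X''$ be a further draw from the filter, used as a pilot. Call $y$ \emph{admissible} if $y\in\sqrt\delta\,\mathbb Z^d\cap\BB$ and $|x_N^y-X''|\le\rho$. Let $\widehat y$ minimize $\widehat D$ over the admissible points, and set $\widehat X=x_N^{\widehat y}$. If no point is admissible, set $\widehat X=X''$.

\begin{proposition}\label{prop:upper}
Let the filter be consistent on a Borel set $K\subset\BB'$. For every $\lambda>0$ there are $t_0$, $\rho$ and $C$ such that
\[
\limsup_{\eps\to0}\PP\big(X_T\in K,\ |\widehat X-X_T|>C\eps^{\theta/2}\big)\le\lambda .
\]
\end{proposition}

\section{Lower bounds and exact rates}\label{sec:rates}

\subsection{General models}
The next result shows that Proposition~\ref{prop:point} cannot be improved for the coordinates of a closed frame.

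\begin{proposition}\label{prop:lower}
Suppose that a frame is closed at $x_*$. There are a ball $\BB'$ centred at $x_*$ and a constant $C$ such that, for all $i\le m$, $0\le j<r_i$ and $c>0$,
\[
\limsup_{\eps\to0}\ \sup_{\widehat\varphi}\PP\Big(X_T\in\BB',\ |\widehat\varphi-L^jf_i(X_T)|\le c\,\eps^{(r_i-j-1/2)\theta_i}\Big)\le C\sqrt c .
\]
\end{proposition}

Our main results follow from Propositions~\ref{prop:point}--\ref{prop:lower}.

\begin{theorem}\label{th:state}
Let $U\subset\R^d$ be a Borel set and let $\theta>0$.
\begin{enumerate}
\item[(i)] If the filter is consistent on $U$ and every point of $U$ has an observable frame with $\theta_m\ge\theta$, then the state satisfies \eqref{eq:up} with $\gamma=\theta/2$.
\item[(ii)] If every point of $U$ has a closed frame with $\theta_m\le\theta$, then the state satisfies \eqref{eq:low} with $\gamma=\theta/2$.
\end{enumerate}
Under both hypotheses, the state is filtered with exact order $\eps^{\theta/2}$ on $U$.
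\end{theorem}

\begin{theorem}\label{th:coord}
Suppose that a frame is closed at some point of the support of the law of $X_T$. Then for all $i\le m$ and $0\le j<r_i$, as $\eps\to0$,
\[
\E\Big[\operatorname{Var}\big(L^jf_i(X_T)\,\big|\,(Y_t)_{t\le T}\big)\Big]\asymp\eps^{(2r_i-2j-1)\theta_i}.
\]
\end{theorem}

In the example of Section~\ref{sec:frame}, the root mean square errors of $\xi$, $v$ and $(2+\sin y)^2$ are thus of orders $\eps^{3/4}$, $\eps^{1/4}$ and $\eps^{1/8}$.

\subsection{Generic models}
Let $r\ge1$ and $1\le m\le n$. A \emph{model of order $r$} has state $x=(\xi^0,\dots,\xi^{r-1})\in(\R^n)^r$ and equations
\begin{equation}\label{eq:order}
\dd\xi^j=\xi^{j+1}\dd t\quad(j<r-1),\qquad
\dd\xi^{r-1}=F(x)\,\dd t+s(\xi^0)\,\dd W,\qquad
\dd Y=h(\xi^0)\,\dd t+\eps\,\dd B .
\end{equation}
We call $\xi^0$ the position. Define
\begin{equation}\label{eq:kappa}
M_0=q,\qquad M_{k+1}=q+\tfrac12M_k(M_k+1),\qquad\kappa=\min\{k\ge0:M_k\ge m\}.
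\end{equation}

\begin{corollary}\label{cor:generic}
Take any model \eqref{eq:order} that satisfies Assumption~\ref{ass} and whose initial law has a density. Replace $s$ and $h$ by $s+e^{-|\xi|^2}P(\xi)$ and $h+e^{-|\xi|^2}Q(\xi)$, where $P$ and $Q$ are polynomial maps of degree at most $2n+5$. For Lebesgue-almost every $(P,Q)$, the state is filtered on $\R^{rn}$ with exact order
\[
\eps^{\gamma},\qquad\gamma=(2r)^{-(\kappa+1)} .
\]
If $m=n$, the position is filtered with exact order $\eps^{(2r-1)\gamma}$.
\end{corollary}

\subsection{Bearings-only tracking}
Consider \eqref{eq:order} with $r=n=m=q=2$, $s=I_2$ and $h(\xi)=\chi(|\xi|)\,\xi/|\xi|$. Here $\chi$ is smooth, vanishes near $0$, takes values in $[0,1)$ on $[0,1)$, and equals $1$ on $[1,\infty)$. Outside the unit disc, the sensor reports only the direction of the target.

\begin{corollary}\label{cor:bearing}
For every drift and initial law allowed by Assumption~\ref{ass}, the position is filtered with exact order $\eps^{3/16}$ on $\{|\xi^0|>1\}$. On the same set, the state is filtered with exact order $\eps^{1/16}$.
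\end{corollary}

\section{Concluding remarks}\label{sec:rem}

\subsection*{Comments on the rates}
For one sensor, the sequence $(M_k)$ begins with $1,2,4,11,67$. Table~\ref{tab} lists the resulting exponents. Since $M_k$ grows doubly exponentially, $1/\gamma$ is of order $(\log m)^{\log_2(2r)}$ for large $m$. The first column extends the classical scalar rate and the planar rate of \cite{MP} to every dimension $n$.

\begin{table}[h]
\begin{tabular}{c|ccccc}
$m$ & $1$ & $2$ & $3$--$4$ & $5$--$11$ & $12$--$67$\\ \hline
$r=1$ & $1/2$ & $1/4$ & $1/8$ & $1/16$ & $1/32$\\
$r=2$ & $1/4$ & $1/16$ & $1/64$ & $1/256$ & $1/1024$
\end{tabular}
\medskip
\caption{The generic exponent $\gamma$ for $q=1$ and any $n\ge m$.}\label{tab}
\end{table}

\subsection*{Scope of the results}
The results determine the rate for almost every model of each order, but not for every model. Closedness can fail, for instance when two functionally independent sensors have parallel noise vectors everywhere. We then assert only the upper bound. Models without an observable frame include linear models with invariant zeros. Their accuracy depends on long-time stability, as in \cite{KS}, and Theorem~\ref{th:state}(i) does not cover them.

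The rates for the whole state hold in probability. Rare visits to the set where a frame degenerates may change the mean square error of the state, although they do not affect Theorem~\ref{th:coord}.

\appendix

\section{Proofs of Propositions~\ref{prop:record} and~\ref{prop:point} and of Lemma~\ref{lem:crit}}

We use the inequalities of H\"older, Minkowski and Burkholder--Davis--Gundy (BDG) without comment. In particular, over an interval of length $\delta$, an $O(\eta)$ integrand has Lebesgue integral $O(\eta\delta)$ and It\^o integral $O(\eta\sqrt\delta)$.

\subsection{A preliminary expansion}

\begin{lemma}\label{lem:exp}
Let $f$ have order $r$ and a record $R$ at level $\eta\le\delta^r$, where $\delta\le1$. For $t\ge\delta$ and $0\le j<r$,
\[
P^j_t[R,\psi]=\int\psi\Big(\frac{t-s}\delta\Big)L^jf(X_s)\,\dd s
+\delta^{-j}\int\psi^{(j)}\Big(\frac{t-s}\delta\Big)\nu_s\cdot\dd\bW_s+O(\delta^{r+1-j}).
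\]
The same formula holds for $j=r$, with $L^rf(X_s)\,\dd s$ replaced by $\dd f^\sharp(X_s)$.
\end{lemma}

\begin{proof}
We have $\dd L^lf(X_s)=L^{l+1}f(X_s)\,\dd s$ for $l\le r-2$. Integrating by parts $j$ times, with no boundary terms, turns the contribution of $\int f(X_s)\,\dd s$ into the first term. The process $\alpha$ contributes $O(\delta^{-j}\eta\delta)$. After one integration by parts, $\beta$ contributes $O(\delta^{-j}\eta^2)$. Both are $O(\delta^{r+1-j})$, because $\eta\le\delta^r\le\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:record}}
Let $\mu_s=(\sigma^\top\nabla f^\sharp(X_s),0)\in\R^{m+q}$. For $0\le s\le u$, define
\[
F_a(v,s)=\phi_a(v)\,\mu_s+\phi_a^{(r)}(v)\,\delta^{-r}\nu_s,\qquad
I_a(u,s)=\delta^{-1/2}\int_0^sF_a\Big(\frac{u-s'}\delta,s'\Big)\cdot\dd\bW_{s'} .
\]
Define $\mu'$, $F'_a$ and $I'_a$ in the same way from $g$ and $R'$. The functions $F_a$ and $F_a'$ vanish unless $v\in(0,1)$, and $F_a,F'_a,I_a,I'_a$ are all $O(1)$.

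By Lemma~\ref{lem:exp} with $j=r$, we have $\delta^{-1/2}P^r_u[R,\phi_a]=I_a(u,u)+O(\sqrt\delta)$ for $u\ge\delta$. The same holds for $R'$. Hence
\begin{equation}\label{eq:A1}
R''_t=\int_0^t\sum_ac_aI_a(u,u)I'_a(u,u)\,\dd u+\int_0^tO(\sqrt\delta)\,\dd u+O(\delta),
\end{equation}
where the last term accounts for $u<\delta$.

Apply It\^o's formula to $s\mapsto I_a(u,s)I'_a(u,s)$ on $[0,u]$, integrate in $u$, and use the ordinary and stochastic Fubini theorems. The first integral in \eqref{eq:A1} becomes
\begin{equation}\label{eq:A2}
\int_0^t\bigg[\int_0^{(t-s)/\delta}\sum_ac_aF_a(v,s)\cdot F'_a(v,s)\,\dd v\bigg]\dd s
+\int_0^t\bigg[\int_s^tH(u,s)\,\dd u\bigg]\cdot\dd\bW_s ,
\end{equation}
where
\[
H(u,s)=\delta^{-1/2}\sum_ac_a\Big(I_a(u,s)F'_a\big(\tfrac{u-s}\delta,s\big)+I'_a(u,s)F_a\big(\tfrac{u-s}\delta,s\big)\Big).
\]

Consider the first bracket in \eqref{eq:A2}. For $s\le t-\delta$, the integral covers all of $(0,1)$. We have
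\[
\int\phi_a^{(k)}\phi_a^{(k')}=a^{k+k'-1}\int\phi^{(k)}\phi^{(k')}.
\]
By \eqref{eq:rich}, the three terms with $(k,k')=(r,0),(0,r'),(r,r')$ cancel. The bracket therefore equals $\mu_s\cdot\mu'_s=\Gamma(f^\sharp,g^\sharp)(X_s)$. For $s>t-\delta$ it is $O(1)$. So the first term of \eqref{eq:A2} is $\int_0^t\Gamma(f^\sharp,g^\sharp)(X_s)\,\dd s+O(\delta)$.

For the second term, note that $H(u,s)$ is $\F_s$-measurable, is $O(\delta^{-1/2})$, and vanishes for $u\ge s+\delta$. Set $\nu''_s=\int_s^{s+\delta}H(u,s)\,\dd u=O(\sqrt\delta)$. The second bracket equals $\nu''_s$ for $s\le t-\delta$, and differs from it by $O(\sqrt\delta)$ for $s>t-\delta$. So the second term is $\int_0^t\nu''_s\cdot\dd\bW_s+O(\delta)$.

Thus $R''$ is a record at level $\sqrt\delta$. The last assertion follows by induction on the construction of $\mathcal C$, with $\delta=\eps^{\min(\theta,\theta')}$. \qed

\subsection{Proof of Proposition~\ref{prop:point}}
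Take $\delta=\eps^\theta$ and a kernel $\psi$ with $\int\psi=1$ and $\int v^l\psi(v)\,\dd v=0$ for $1\le l<r$. Set $\widehat\varphi=\delta^{-1}P^j_T[R,\psi]$. By Lemma~\ref{lem:exp},
\[
\widehat\varphi=\delta^{-1}\int\psi\Big(\frac{T-s}\delta\Big)L^jf(X_s)\,\dd s+O(\delta^{r-j-1/2}).
\]
For $s\in[T-\delta,T]$ we have $f^\sharp(X_s)-f^\sharp(X_T)=O(\sqrt\delta)$. Taylor's formula gives
\[
L^jf(X_s)=\sum_{l=0}^{r-1-j}L^{j+l}f(X_T)\frac{(s-T)^l}{l!}+O(\delta^{r-j-1/2}),
\]
and the moment conditions on $\psi$ conclude the proof. \qed

\medskip
Since $(\widehat\varphi,X')$ and $(\widehat\varphi,X_T)$ have the same law, we also obtain
\begin{equation}\label{eq:replica}
L^jf(X')-L^jf(X_T)=O(\eps^{(r-j-1/2)\theta}).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:crit}}
(i) Since $\sigma\sigma^\top=SGS^\top$, we have $\Gamma(f,g)=\sum_{a,b}G_{ab}(S_af)(S_bg)$. So $\mathcal A$ is stable under $\Gamma$. If $\sigma^\top\nabla f\equiv0$, then $S_af=0$ for all $a$, and $Lf=\widetilde Lf$. By induction, $\mathcal A$ contains every coordinate of every chain in $\mathcal C$.

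(ii) Both marginals of $(X_T,X')$ equal the law of $X_T$, so these pairs are tight. Let $(V,V')$ be a limit in law along a sequence $\eps\to0$. By \eqref{eq:replica}, almost surely each of the countably many coordinates takes the same value at $V$ and $V'$. Hence $V=V'$ on $\{V\in U\}$.

Approximate $\1_U$ by bounded continuous functions in $L^1$ of the fixed first marginal. This shows that $\E[\1_U(X_T)(|X'-X_T|\wedge1)]\to0$ along the sequence, which proves the claim. \qed

\section{Proof of Proposition~\ref{prop:upper}}

\subsection{Outline of the proof}
We show that the scheme \eqref{eq:euler} follows the flow of the inverse system within $O(\sqrt\delta)$. We then show that the limiting contrast grows linearly around the true initial point. A union bound over the grid combines these two facts.

Let $\tau=\inf\{t\ge t_0:X_t\notin\BB\}$ and $\Omega_0=\{\tau>T\}$. By continuity of $X$, we may fix $t_0$ so close to $T$ that
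\begin{equation}\label{eq:t0}
\PP(\{X_T\in\BB'\}\setminus\Omega_0)\le\lambda/3 .
\end{equation}

Set $Z^\circ_t=Z_{t\wedge\tau}$ for $t\ge t_0$. This is an It\^o process with bounded coefficients. Let $X^y$ solve
\[
\dd X^y_t=\widetilde b(X^y_t)\,\dd t+S(X^y_t)\,\dd Z^\circ_t,\qquad X^y_{t_0}=y .
\]
An equation of this type, with smooth coefficients whose derivatives are bounded, has a version that is a flow of diffeomorphisms, with $X_t^y$ and $D_yX^y_t$ continuous in $(t,y)$ \cite[Chapter 4]{Kun}. By \eqref{eq:inverse}, the solution started at $y_*=X_{t_0}$ equals $X$ on $[t_0,\tau]$. Define
\[
D(y)=\int_{t_0}^T\Big|\int_{t_0}^t\big(g(X^y_s)-g(X_s)\big)\,\dd s\Big|\,\dd t,\qquad
\mathrm{Err}(y)=|\widehat D(y)-D(y)|+|x^y_N-X^y_T| .
\]
Neither the flow nor $D$ depends on $\eps$.

\begin{lemma}\label{lem:euler}
We have $\mathrm{Err}(y)\1_{\Omega_0}=O(\sqrt\delta)$, uniformly over all $\F_{t_0}$-measurable initial points $y$.
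\end{lemma}

\begin{lemma}\label{lem:nondeg}
Almost surely on $\Omega_0$, there are $\rho_0,c_0>0$ such that $|X^y_T-X_T|\le\rho_0$ implies $D(y)\ge c_0|y-y_*|$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:euler}}
Let $\Psi(v)=\int_v^1\psi$. By Fubini's theorem,
\[
\delta^{-1}\int\psi\Big(\frac{t_i-s}\delta\Big)Z_s\,\dd s=Z_{t_i}-\int_{t_{i-1}}^{t_i}\Psi\Big(\frac{t_i-s}\delta\Big)\,\dd Z_s .
\]
Apply Lemma~\ref{lem:exp} to each $R^a$, with $j=r_a-1$. We obtain $\widehat Z_i=Z_{t_i}+e_i$, where $e_i=e_i'+e_i''$ and both terms are $\F_{t_i}$-measurable, with
\[
\E[e'_i\mid\F_{t_{i-1}}]=0,\qquad e'_i=O(\sqrt\delta),\qquad e''_i=O(\delta).
\]

Let $(x_i)$ be the scheme \eqref{eq:euler} with $\widehat Z_i$ replaced by $Z^\circ_{t_i}+e_i$. It coincides with $(x_i^y)$ on $\Omega_0$. The variable $x_i$ is $\F_{t_i}$-measurable. Since the coefficients are bounded, $x_{i+1}-x_i=O(\sqrt\delta)$. For $k\ge2$, summation by parts gives
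\[
\sum_{i=1}^{k-1}S(x_{i-1})(e_{i+1}-e_i)=S(x_{k-2})e_k-S(x_0)e_1-\sum_{i=2}^{k-1}\big(S(x_{i-1})-S(x_{i-2})\big)e_i .
\]
In the last sum, the factor in front of $e_i$ is $\F_{t_{i-1}}$-measurable and $O(\sqrt\delta)$. The terms with $e'_i$ therefore form a martingale with at most $T/\delta$ increments, each $O(\delta)$. Their sum is $O(\sqrt\delta)$. The terms with $e_i''$ are each $O(\delta^{3/2})$, so their sum is also $O(\sqrt\delta)$. Hence
\[
x_k=y+\sum_{i=1}^{k-1}\Big(\widetilde b(x_{i-1})\delta+S(x_{i-1})(Z^\circ_{t_{i+1}}-Z^\circ_{t_i})\Big)+O(\sqrt\delta).
\]

The sequence $(X^y_{t_k})$ satisfies the same relation, because $X^y_s-X^y_{t_{i-1}}=O(\sqrt\delta)$ for $s\in[t_i,t_{i+1}]$. For $p\ge2$, the BDG inequality shows that $d_k=\|x_k-X^y_{t_k}\|_{L^p}$ satisfies
\[
d_k^2\le C\delta+C\delta\sum_{i<k}d_i^2 .
\]
By Gronwall's lemma, $x_k-X^y_{t_k}=O(\sqrt\delta)$.

On $\Omega_0$, the increment $R^g_{t_k}-R^g_{t_0}$ equals $\int_{t_0}^{t_k}g(X_s)\,\dd s$ up to an $O(\sqrt\delta)$ term, by the definition of a record. Since $g$ is bounded and Lipschitz, the Riemann sums in $\widehat D$ also have errors $O(\sqrt\delta)$. The lemma follows. \qed

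\subsection{Proof of Lemma~\ref{lem:nondeg}}
Let $J_t=D_yX_t^y|_{y=y_*}$. On $\Omega_0$, the map $y\mapsto\big(\int_{t_0}^tg(X^y_s)\,\dd s\big)_t$, with values in $L^1([t_0,T])$, is differentiable at $y_*$. Its derivative is
\[
u\mapsto\Big(\int_{t_0}^tDg(X_s)J_su\,\dd s\Big)_t .
\]
If this linear map is injective, then $D(y)\ge c_0|y-y_*|$ near $y_*$. The lemma then follows, because $y\mapsto X^y_T$ has a continuous inverse. It remains to prove injectivity.

Set
\[
\mathcal N_t=\{u\in\R^d:Dg(X_s)J_su=0\text{ for all }s\in[t_0,t\wedge\tau]\},\qquad\mathcal N=\bigcup_{t>t_0}\mathcal N_t .
\]
The subspace $\mathcal N$ is measurable with respect to $\F_{t_0+}=\F_{t_0}$. Suppose that the event $E=\{\tau>t_0,\ \mathcal N\ne\{0\}\}$ has positive probability. On $E$, choose an $\F_{t_0}$-measurable unit vector $u\in\mathcal N$. The stopping time
\[
\varsigma=\tau\wedge T\wedge\inf\{s>t_0:Dg(X_s)J_su\ne0\}
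\]
exceeds $t_0$ on $E$.

For $f$ smooth near $\overline\BB$, write $[f]_s=\nabla f(X_s)\cdot J_su$. Let $\mathcal I$ be the set of those $f$ for which $[f]$ vanishes on $[t_0,\varsigma]$ almost surely on $E$. This set is an algebra. It contains the constants, the $h_i$ and the $G_{ab}$.

On $[t_0,\tau]$ we have $\dd\langle Z^a,Z^b\rangle_s=G_{ab}(X_s)\,\dd s$ and
\[
\dd J=D\widetilde b(X)J\,\dd s+\sum_aDS_a(X)J\,\dd Z^a,\qquad
\widetilde Lf=\widetilde b\cdot\nabla f+\tfrac12\sum_{a,b}G_{ab}D^2f(S_a,S_b).
\]
It\^o's formula therefore gives
\[
\dd[f]_s=\Big([\widetilde Lf]_s-\tfrac12\sum_{a,b}[G_{ab}]_s\,D^2f(S_a,S_b)(X_s)\Big)\dd s+\sum_a[S_af]_s\,\dd Z^a_s .
\]
If $f\in\mathcal I$, the quadratic variation of $[f]$ vanishes up to time $\varsigma$. As $G$ is positive definite, $S_af\in\mathcal I$ for each $a$. The drift must then vanish as well. Since $[G_{ab}]=0$, we get $\widetilde Lf\in\mathcal I$.

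Thus $\mathcal A\subset\mathcal I$. At time $t_0$, this says that $u$ is orthogonal to $\nabla f(y_*)$ for every $f\in\mathcal A$. This contradicts observability at $y_*\in\BB$. Hence $\mathcal N=\{0\}$ almost surely on $\Omega_0$, which proves injectivity. \qed

\subsection{Completion of the proof}
Let $y_0$ be a point of $\sqrt\delta\,\mathbb Z^d$ nearest to $y_*$, and let $y_k=y_0+\sqrt\delta\,k$ for $k\in\mathbb Z^d$. These points are $\F_{t_0}$-measurable. Set
\[
\Xi=\1_{\Omega_0}\sup_{k\in\mathbb Z^d}\frac{\mathrm{Err}(y_k)}{\sqrt\delta\,(1+|k|)^{1/2}} .
\]
For $p>2d$, Lemma~\ref{lem:euler} gives $\E[\Xi^p]\le C\sum_k(1+|k|)^{-p/2}<\infty$, uniformly in $\eps$. In particular, on $\Omega_0$, the error is at most $C\Xi\delta^{1/4}$ at all grid points of $\BB$.

Let $C_0$ be a finite random Lipschitz constant for $D$ and for $y\mapsto X^y_T$ on $\BB$. Choose $\rho$ such that $\PP(\Omega_0\cap\{\rho_0<2\rho\})\le\lambda/3$. We work on the event $\{X_T\in K\}\cap\Omega_0\cap\{\rho_0\ge2\rho\}$. There $X''-X_T\to0$ in probability, by consistency. So, outside an event whose probability tends to zero, the point $y_0$ is admissible and every admissible $y$ satisfies $|X^y_T-X_T|\le2\rho$.

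Write $\widehat y=y_{\widehat k}$. By Lemma~\ref{lem:nondeg} and the inequality $\widehat D(\widehat y)\le\widehat D(y_0)$,
\[
c_0|\widehat y-y_*|\le D(\widehat y)\le D(y_0)+\mathrm{Err}(y_0)+\mathrm{Err}(\widehat y).
\]
We have $|y_0-y_*|\le\sqrt{d\delta}$ and $D(y_*)=0$. Dividing by $\sqrt\delta$, we obtain
\[
c_0\big(|\widehat k|-\sqrt d\big)\le C_0\sqrt d+2\,\Xi\,(1+|\widehat k|)^{1/2}.
\]
So $\widehat k$ is bounded in probability on this event. Finally,
\[
|\widehat X-X_T|\le\mathrm{Err}(\widehat y)+C_0|\widehat y-y_*| ,
\]
and the right-hand side divided by $\sqrt\delta$ is bounded in probability. Together with \eqref{eq:t0}, this proves the proposition. \qed

\section{Proof of Proposition~\ref{prop:lower}}

\subsection{Outline and reductions}
Fix a target index $\iota\le m$ and $0\le j_*<r_\iota$. Set
\[
\varphi=L^{j_*}f_\iota,\qquad r_*=r_\iota-j_*,\qquad\delta=\eps^{\theta_\iota},\qquad\delta_i=\eps^{\theta_i}.
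\]
Let $k$ be the number of indices with $\theta_i>\theta_\iota$. Then $k<\iota$, and $\delta_i=o(\delta)$ for $i\le k$.

During the last $\delta$ units of time, we push the top $z_\iota$ by an amount of order $\sqrt\delta$. A feedback keeps each of the $k$ faster chains close to its original path. Closedness ensures that the relative entropy of this perturbation stays bounded.

We first normalize the noise. Near $x_*$, write $A=\Lambda\Theta$, where $\Lambda$ is the lower triangular Cholesky factor of $G$ and $\Theta$ is orthogonal. Both are smooth. Extend $\Theta$ to a smooth orthogonal field on $\R^d$, by composing it with a smooth map into the neighbourhood that is the identity near $x_*$. Replacing $\sigma$ by $\sigma\Theta^\top$ changes neither $L$, nor $\Gamma$, nor the law of $(X,Y)$. We may thus assume that $(Dz)\sigma=\Lambda$ near $x_*$. The $i$-th row $\Lambda_i$ is a smooth function of $(G_{ab})_{a,b\le i}$ only.

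Let $\rho>0$ be small, to be fixed below, and set $\BB'=\BB(x_*,\rho/2)$. The probability that $X_T\in\BB'$ and $X_{T-\delta}\notin\BB(x_*,\rho)$ tends to zero. Condition on $\F_{T-\delta}$ and on the seed, and use the Markov property. It then suffices to consider the model on $[0,\delta]$ started at $x\in\BB(x_*,\rho)$, and to prove that
\begin{equation}\label{eq:goal}
\pi:=\PP\big(|\widehat\varphi(Y)-\varphi(X_\delta)|\le c\,\delta^{r_*-1/2}\big)\le C\sqrt c+o(1),
\end{equation}
uniformly in $x$ and in the measurable map $\widehat\varphi$. We may assume that $c$ is small.

\subsection{The perturbed signal}
For $a\in[0,1]$, let
\[
\dd X^a_t=b(X^a_t)\,\dd t+\sigma(X^a_t)(\dd W_t+u_t\,\dd t),\qquad X_0^a=x .
\]
Write $\Delta f=f(X^a)-f(X)$ for any function $f$, and $\Delta X=X^a-X$. Let $\tau$ be the minimum of $\delta$ and the first time that $X$ or $X^a$ leaves $\BB(x,\rho)$.

For $i\le k$, define $\zeta_i=(\delta_i^{j-r_i}\Delta L^jf_i)_{0\le j<r_i}$. Set $u_t=0$ for $t>\tau$. For $t\le\tau$, set
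\[
u=\Lambda(X^a)^{-1}(v-\Delta Lz),\qquad
v_i=\begin{cases}-\sum_{j<r_i}\binom{r_i}j\zeta_i^j&\text{if }i\le k,\\ a\,\delta^{-1/2}&\text{if }i=\iota,\\0&\text{otherwise.}\end{cases}
\]
This is a smooth feedback, bounded for fixed $\eps$, so $X^a$ is well defined. For $t\le\tau$,
\begin{equation}\label{eq:dz}
\dd\Delta z_i=v_i\,\dd t+\Delta\Lambda_i\,\dd W .
\end{equation}
If $f$ has order $r$, the control does not act directly on $L^jf$ for $j\le r-2$. Therefore
\begin{equation}\label{eq:dchain}
\dd\Delta L^jf=\Delta L^{j+1}f\,\dd t,\qquad0\le j\le r-2 .
\end{equation}

For a process $V$, put $\|V\|^2=\sup_{t\le\delta}\E[|V_t|^2\1_{\{t\le\tau\}}]$. Define the finite quantities
\[
\mathsf D=\delta^{-1}\|\Delta X\|,\qquad\mathsf D_i=\|\zeta_i\|\quad(i\le k).
\]

\begin{lemma}\label{lem:cascade}
If $\rho$ is small enough, then for small $\eps$, uniformly in $x$ and $a$,
\[
\|\Delta X\|\le Ca\sqrt\delta,\qquad\|u\|+\eps^{-1}\|\Delta h\|\le Ca\,\delta^{-1/2}.
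\]
\end{lemma}

\begin{proof}
In this proof the constants depend neither on $\eps$, $x$, $a$, nor on the small radius $\rho$.

\emph{Step 1: weights control differences.} If $f$ has order $r$, then \eqref{eq:dchain} and the local Lipschitz property of $L^{r-1}f$ give $\|\Delta f\|\le C\delta^{r-1}\|\Delta X\|=C\delta^r\mathsf D$. This applies to a coordinate $L^jf_l$ with $l>k$, which has order $r_l-j$. Recall that $\theta_\iota\ge\theta_l\ge\theta_m$ for $l>k$. So every function $f$ of weight at least $w$ satisfies
\begin{equation}\label{eq:weight}
\|\Delta f\|\le C\eps^w\mathsf D ,
\end{equation}
except possibly the coordinates of the first $k$ chains. For those, by definition,
\begin{equation}\label{eq:weight2}
\|\Delta L^jf_l\|\le\eps^{(r_l-j)\theta_l}\,\mathsf D_l,\qquad l\le k .
\end{equation}

\emph{Step 2: the fast chains.} Let $i\le k$. By \eqref{eq:dz} and \eqref{eq:dchain}, for $t\le\tau$,
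\[
\dd\zeta_i=\delta_i^{-1}H_i\zeta_i\,\dd t+\delta_i^{-1}\mathbf e\,\Delta\Lambda_i\,\dd W,\qquad\zeta_i(0)=0 .
\]
Here $\mathbf e$ is the last basis vector of $\R^{r_i}$, and $H_i$ is the companion matrix of the polynomial $(1+s)^{r_i}$. Since $e^{tH_i}$ decays exponentially, variation of constants and It\^o's isometry give
\[
\mathsf D_i\le C\delta_i^{-1/2}\|\Delta\Lambda_i\|\le C\delta_i^{-1/2}\max_{a',b'\le i}\|\Delta G_{a'b'}\| .
\]
By closedness, each of these entries of $G$ is a smooth function of functions of weight at least $\theta_i/2$. We bound the contribution of each argument to $\mathsf D_i$.
\begin{itemize}
\item A coordinate of a chain $l\le i$ has $(r_l-j)\theta_l\ge\theta_i$. By \eqref{eq:weight2}, it contributes at most $C\delta_i^{1/2}\mathsf D_l$.
\item A coordinate of a chain $l$ with $i<l\le k$ contributes at most $C\mathsf D_l$, by \eqref{eq:weight2}.
\item Any other argument contributes at most $C\mathsf D$, by \eqref{eq:weight}.
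\end{itemize}
Hence
\[
\mathsf D_i\le C\mathsf D+C\sum_{i<l\le k}\mathsf D_l+o(1)\sum_{l\le k}\mathsf D_l .
\]
Downward induction on $i$ gives $\sum_i\mathsf D_i\le C\mathsf D+o(1)\sum_i\mathsf D_i$. So $\sum_i\mathsf D_i\le C\mathsf D$ for small $\eps$. The definition of $u$ and the closedness condition on $h$ now yield
\begin{equation}\label{eq:uh}
\|u\|\le C(\mathsf D+a\delta^{-1/2}),\qquad\|\Delta h\|\le C\eps\,\mathsf D .
\end{equation}

\emph{Step 3: the whole state.} For $i\le k$ we have $\|\Delta z_i\|\le\delta_i\mathsf D_i=o(1)\,\delta\mathsf D$. For $i>k$, \eqref{eq:dz} gives $\|\Delta z_i\|\le a\sqrt\delta+C\sqrt\delta\,\|\Delta X\|$. Thus
\[
\|\Delta z\|\le Ca\sqrt\delta+o(1)\,\delta\mathsf D .
\]
Define $\omega(y)=y-S_xz(y)$, with the constant matrix $S_x=\sigma(x)\Lambda(x)^{-1}$. The matrix $\Sigma=(D\omega)\sigma=\sigma-S_x\Lambda$ vanishes at $x$, so $|\Sigma|\le C\rho$ on $\BB(x,\rho)$. For $t\le\tau$,
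\[
\dd\Delta\omega=\Delta L\omega\,\dd t+\Delta\Sigma\,\dd W+\Sigma(X^a)u\,\dd t ,
\]
and hence $\|\Delta\omega\|\le C\sqrt\delta\,\|\Delta X\|+C\rho\,\delta\|u\|$. Since $\Delta X=\Delta\omega+S_x\Delta z$, we deduce from \eqref{eq:uh} that
\[
\delta\mathsf D\le Ca\sqrt\delta+(C\rho+o(1))\,\delta\mathsf D .
\]
Fix $\rho$ with $C\rho\le1/2$. Then $\mathsf D\le Ca\delta^{-1/2}$ for small $\eps$, and \eqref{eq:uh} completes the proof.
\end{proof}

\subsection{Completion of the proof}
By Lemma~\ref{lem:cascade}, $\E\int_0^\tau|u_t|\,\dd t\le C\sqrt\delta$. The coefficients are bounded on $\BB(x,\rho)$, so
\[
\E\sup_{t\le\tau}\big(|X_t-x|+|X^a_t-x|\big)\le C\sqrt\delta .
\]
Hence $\PP(\tau<\delta)=o(1)$.

Integrate \eqref{eq:dz} for $i=\iota$, and then \eqref{eq:dchain} $r_*-1$ times. On $\{\tau=\delta\}$ this gives
\begin{equation}\label{eq:sep}
\varphi(X^a_\delta)-\varphi(X_\delta)=\frac{a\,\delta^{r_*-1/2}}{r_*!}+V^a,\qquad
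V^a=\int_0^\tau\frac{(\delta-t)^{r_*-1}}{(r_*-1)!}\,\Delta\Lambda_\iota\,\dd W_t .
\end{equation}
By Lemma~\ref{lem:cascade}, $\|V^a\|_{L^2}\le C\delta^{r_*}$, which is negligible compared with $\delta^{r_*-1/2}$.

Next, define
\[
W^a_t=W_t+\int_0^{t}u_s\,\dd s,\qquad
B^a_t=B_t-\eps^{-1}\int_0^{t\wedge\tau}\Delta h\,\dd s,\qquad
Y^a_t=\int_0^th(X^a_s)\,\dd s+\eps B^a_t .
\]
Then $Y^a=Y$ on $[0,\tau]$. The added drifts are bounded. By Girsanov's theorem, $(W^a,B^a)$ is a Brownian motion under an equivalent probability $\mathbb Q^a$. Under $\mathbb Q^a$, the pair $(X^a,Y^a)$ has the law that $(X,Y)$ has under $\PP$. By Lemma~\ref{lem:cascade}, the relative entropy of $\PP$ with respect to $\mathbb Q^a$ is
\[
\frac12\,\E\int_0^\tau\big(|u_t|^2+\eps^{-2}|\Delta h|^2\big)\,\dd t\le Ca^2 .
\]
By Pinsker's inequality, the total variation distance between $\PP$ and $\mathbb Q^a$ is at most $Ca$.

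Let $E_a=\{|\widehat\varphi(Y)-\varphi(X^a_\delta)|\le c\,\delta^{r_*-1/2}\}$. We obtain
\[
\pi=\mathbb Q^a\big(|\widehat\varphi(Y^a)-\varphi(X^a_\delta)|\le c\,\delta^{r_*-1/2}\big)\le\PP(E_a)+Ca+o(1).
\]
Take the values $a_l=3\,r_*!\,c\,l$ for $0\le l\le\lceil c^{-1/2}\rceil$. They are at most $C\sqrt c$, and lie in $[0,1]$ for small $c$. By \eqref{eq:sep}, the events $E_{a_l}$ are pairwise disjoint outside an event of probability $o(1)$. Averaging the last inequality over $l$ gives $\pi\le\sqrt c+C\sqrt c+o(1)$. This is \eqref{eq:goal}. \qed

\section{Proofs of the results of Section~\ref{sec:rates}}

\subsection{Proof of Theorem~\ref{th:state}}
Countably many of the balls $\BB'$ from Proposition~\ref{prop:upper}, or from Proposition~\ref{prop:lower}, cover $U$. Finitely many of them cover it up to a set of arbitrarily small probability. It is therefore enough to treat a set $K=U\cap\BB'$.

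(i) We first show that $\PP(X_T\in K,\ X'\notin K)\to0$. For any open set $K'\supset K$, consistency gives $\PP(X_T\in K,\ X'\notin K')\to0$. Moreover, $\PP(X'\in K'\setminus K)=\PP(X_T\in K'\setminus K)$, which can be made arbitrarily small by outer regularity.

Let $\widehat X$ be the estimator of Proposition~\ref{prop:upper}, with its pilot drawn independently of $X'$ given $Y$. The pairs $(\widehat X,X')$ and $(\widehat X,X_T)$ have the same law. By the triangle inequality,
\[
\limsup_{\eps\to0}\PP\big(X_T\in K,\ |X'-X_T|>2C\eps^{\theta_m/2}\big)\le2\lambda .
\]
This gives \eqref{eq:up}, since $\theta_m\ge\theta$.

(ii) The top $z_m$ is Lipschitz on a neighbourhood of $\overline{\BB'}$. If $X_T\in\BB'$ and $|\widehat X-X_T|\le c\,\eps^{\theta/2}$, then $|z_m(\widehat X)-z_m(X_T)|\le Cc\,\eps^{\theta_m/2}$. Apply Proposition~\ref{prop:lower} with $i=m$ and $j=r_m-1$. \qed

\subsection{Proof of Theorem~\ref{th:coord}}
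The upper bound follows from Proposition~\ref{prop:point}. For the lower bound, the ball $\BB'$ of Proposition~\ref{prop:lower} has probability $p_0>0$. Choose $c$ with $C\sqrt c<p_0/2$. For small $\eps$, every estimator has error larger than $c\,\eps^{(r_i-j-1/2)\theta_i}$ with probability at least $p_0/2$. This applies to the conditional expectation. \qed

\subsection{Position errors}\label{sec:pos}
Consider a model \eqref{eq:order} with $m=n$, and a Borel set $U$ on which the filter is consistent. Suppose that every point of $U$ has a closed frame of chains of order $r$, with $\theta_m=\theta$, whose functions $f_i$ depend on the position only. We claim that the position is filtered with exact order $\eps^{(r-1/2)\theta}$ on $U$.

The noise vectors of the tops are $s^\top\nabla f_i$, so $(f_1,\dots,f_n)$ is a local coordinate system on $\R^n$. Consistency and \eqref{eq:replica} with $j=0$ then give \eqref{eq:up}. Since $f_m$ is a locally Lipschitz function of the position, Proposition~\ref{prop:lower} with $i=m$ and $j=0$ gives \eqref{eq:low}.

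\subsection{Proof of Corollary~\ref{cor:generic}}
Let $s$ and $h$ denote the perturbed coefficients. They still satisfy Assumption~\ref{ass}. A function $f$ of the position has order $r$. For $1\le j<r$,
\begin{equation}\label{eq:tri}
L^jf=\nabla f(\xi^0)\cdot\xi^j+\text{a function of }(\xi^0,\dots,\xi^{j-1}).
\end{equation}
The noise vector of $L^{r-1}f$ is $s^\top\nabla f$. For functions $f,g$ of the position, it follows that
\[
\Gamma(L^{r-1}f,L^{r-1}g)=\{f,g\}:=\langle s^\top\nabla f,s^\top\nabla g\rangle ,
\]
which is again a function of the position.

\emph{Step 1: trees.} A \emph{tree} is either a label in $\{1,\dots,q\}$, of height $0$, or an unordered pair of trees, possibly equal. The height of a pair is one more than the larger of the two heights. There are $M_k$ trees of height at most $k$. We associate the function $h_i$ with the label $i$, and the bracket $\{\cdot,\cdot\}$ of the two associated functions with a pair. By induction, the function $f$ of a tree of height $k$ gives a chain $(f,r,(2r)^{-k})\in\mathcal C$.

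List the trees by nondecreasing height, starting with the labels $1,\dots,q$. Let $f_1,\dots,f_m$ be the functions of the first $m$ trees. The last of these has height $\kappa$, and all trees of smaller height are among them. Also set $g_0=h_1$ and $g_{l+1}=\{h_1,g_l\}$. Call $\xi\in\R^n$ \emph{good} if:
\begin{enumerate}
\item[(a)] the vectors $s^\top\nabla f_i(\xi)$, $i\le m$, are linearly independent;
\item[(b)] the vectors $\nabla g_2(\xi),\dots,\nabla g_{n+1}(\xi)$ are linearly independent;
\item[(c)] the map $\mathbf g=(g_2,\dots,g_{n+2})$ satisfies $\mathbf g(\xi')\ne\mathbf g(\xi)$ for all $\xi'\ne\xi$.
\end{enumerate}

\emph{Step 2: the rate at good positions.} Let $U$ be the set of states whose position is good. By (a), the chains of $f_1,\dots,f_m$ form a frame at each point of $U$, with $\theta_m=(2r)^{-\kappa}/r$.

This frame is closed. Indeed, each $h_i$ and each $G_{ab}$ is the function of a tree of some height $k$, and the required weight is $(2r)^{-k}$. If $k<\kappa$, this function is one of the $f_i$, and $r\theta_i=(2r)^{-k}$. If $k\ge\kappa$, it has order $r$, and $r\theta_m\ge(2r)^{-k}$.

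By (b) and \eqref{eq:tri}, the gradients of the functions $L^jg_l$ span $\R^{rn}$ at each point of $U$. These functions also separate each point of $U$ from every other state. The position is determined by (c), and then $\xi^1,\dots,\xi^{r-1}$ are determined successively by (b) and \eqref{eq:tri}. Lemma~\ref{lem:crit}, Theorem~\ref{th:state} and Section~\ref{sec:pos} now give the stated orders on $U$, since $\theta_m/2=(2r)^{-(\kappa+1)}$.

The variable $X_T$ is the image of $X_0$ under an independent random diffeomorphism \cite[Chapter 4]{Kun}, so it has a density. It remains to show that, for almost every $(P,Q)$, almost every $\xi$ is good. The set of triples $(P,Q,\xi)$ at which (a), (b) or (c) fails is $\sigma$-compact. By Fubini's theorem, we may fix $\xi$ and show that it is good for almost every $(P,Q)$.

\emph{Step 3: genericity.} Conditions (a)--(c) involve derivatives of $(s,h)$ of order at most $n+2$. By Hermite interpolation, $(P,Q)$ can prescribe these derivatives arbitrarily at any two distinct points. The determinants in (a) and (b) are polynomials in $(P,Q)$. So, for each of these two conditions, it suffices to exhibit one local model that satisfies it.

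For (a), take $\xi=0$ and $h_i(\xi)=\xi_i$ for $i\le\min(q,m)$. Define a symmetric $m\times m$ matrix $\mathsf a(\xi)$ as follows. If the pair formed by the $i$-th and $j$-th trees is the $l$-th tree and $l\le m$, set $\mathsf a_{ij}=\1_{\{i=j\}}+\xi_l$. Otherwise set $\mathsf a_{ij}=\1_{\{i=j\}}$. Near $0$, let the first $m$ rows of $s$ form $\mathsf a^{1/2}$, and let the other rows vanish. By induction on $l$, each $f_l$ with $l\le m$ equals $\xi_l$ plus a constant. The noise vectors at $0$ are thus the canonical basis of $\R^m$.

For (b), let $e=ss^\top\nabla h_1$. By induction, for $l\ge2$,
\begin{align*}
g_l&=2D^lh_1(e,\dots,e)+\text{terms with derivatives of $h_1$ of order less than }l,\\
\nabla g_l&=2D^{l+1}h_1(e,\dots,e,\cdot)+\text{terms with derivatives of $h_1$ of order at most }l .
\end{align*}
If $e(\xi)\ne0$, we can choose $D^3h_1(\xi),\dots,D^{n+2}h_1(\xi)$ successively so as to give arbitrary values to $\nabla g_2(\xi),\dots,\nabla g_{n+1}(\xi)$. This proves (b) for almost every $(P,Q)$.

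For (c), consider the open set of triples $(P,Q,\xi')$ with $e(\xi)\ne0$ and $\xi'\ne\xi$. On this set, the map $(P,Q,\xi')\mapsto\mathbf g(\xi)-\mathbf g(\xi')\in\R^{n+1}$ is a submersion. Indeed, we can vary $D^2h_1(\xi),\dots,D^{n+2}h_1(\xi)$ while keeping all the other relevant derivatives at $\xi$ and $\xi'$ fixed. By the first formula above, the resulting differential is triangular and surjective.

The zero set of this map is therefore a manifold whose dimension is one less than that of the space of pairs $(P,Q)$. Its projection onto that space has measure zero. Since $e(\xi)\ne0$ for almost every $(P,Q)$, condition (c) holds almost everywhere. \qed

\subsection{Proof of Corollary~\ref{cor:bearing}}
Here $\{f,g\}=\nabla f\cdot\nabla g$. For $|\xi|\ge1$ we have
\[
\{h_i,h_i\}=\frac{1-h_i^2}{|\xi|^2},\qquad\{h_1,h_1\}+\{h_2,h_2\}=|\xi|^{-2}.
\]
At a point with $|\xi|>1$, choose $i$ such that $h_i(\xi)^2<1$. Set $f_1=h_i$ and $f_2=\{h_i,h_i\}$. The gradient of $f_1$ is nonzero and orthogonal to $\xi$, while $\xi\cdot\nabla f_2=-2f_2\ne0$. So $(f_1,2,1)$ and $(f_2,2,\frac14)$ form a frame, with speeds $\frac12$ and $\frac18$.

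Locally, the other sensor equals $\pm(1-f_1^2)^{1/2}$. Each $G_{ab}$ has order $2$, hence weight at least $2\theta_2=\frac14\ge\frac12\min(\theta_a,\theta_b)$. The frame is therefore closed. By \eqref{eq:tri}, the gradients of $f_1,f_2,Lf_1,Lf_2$ span $\R^4$, so the frame is observable by Lemma~\ref{lem:crit}(i).

Suppose that another state gives the same values to all coordinates of chains. Then $|h|=1$ at its position, which consequently lies outside the open unit disc. This position has the same direction as $\xi$, and the same norm by the second identity above. The velocities then agree by \eqref{eq:tri}. By Lemma~\ref{lem:crit}(ii), the filter is consistent on $\{|\xi^0|>1\}$.

Theorem~\ref{th:state} and Section~\ref{sec:pos}, with $r=2$ and $\theta=\frac18$, give the exponents $\frac1{16}$ for the state and $\frac3{16}$ for the position. \qed

\end{document}
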